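\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}[THM]{Conjecture}

\begin{document}
\title[Nearly optimal improper coloring]{Nearly optimal improper coloring of graphs with no odd clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjecture of Gerards and Seymour that graphs with no odd $K_t$ minor are $(t-1)$-colorable is now known to fail by a factor of almost $3/2$. We show that its two improper versions hold up to a small additive constant. First, the vertex set of such a graph can be split into $t$ sets, each inducing a subgraph of bounded maximum degree. Second, it can be split into $t+2$ sets, each inducing a subgraph whose components have bounded size. At least $t-1$ sets are needed in both statements. Kang and Oum proved them with $6t-9$ and $10t-13$ sets, and the best previous bound for either was $2t-2$, due to Steiner.

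\medskip
\noindent 2020 \textit{Mathematics Subject Classification}: 05C15, 05C83.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
All graphs here are finite, and they are simple unless they are called signed. A \emph{$k$-coloring} of a graph $G$ is any map from $V(G)$ to $[k]=\{1,\dots,k\}$. It is \emph{proper} if adjacent vertices get different colors.

Hadwiger~\cite{Hadwiger} conjectured that excluding $K_t$ as a minor guarantees a proper $(t-1)$-coloring. Gerards and Seymour asked for the same conclusion under a weaker hypothesis. A graph has an \emph{odd $K_t$ minor} if it contains $t$ disjoint trees, each properly colored black and white, such that every two of the trees are joined by an edge whose ends have the same color.

\begin{CON}[Gerards and Seymour, see {\cite[Section 6.5]{JT}}]\label{con:odd}
A graph with no odd $K_t$ minor has a proper $(t-1)$-coloring.
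\end{CON}

This is easy for $t\le3$, and the case $t=4$ is a theorem of Catlin~\cite{Catlin}. For large $t$ it is false: K\"uhn, Sauermann, Steiner, and Wigderson~\cite{KSSW} constructed graphs with no odd $K_t$ minor and chromatic number at least $(3/2-o(1))t$.

We study two relaxations of the conjecture. A coloring has \emph{defect $d$} if each vertex has at most $d$ neighbors of its own color. It has \emph{clustering $d$} if each connected monochromatic subgraph has at most $d$ vertices. The \emph{defective chromatic number} of a class of graphs is the least $k$ for which all its members have $k$-colorings with a common bound on the defect. The \emph{clustered chromatic number} is defined in the same way, and it is at least as large.

For graphs with no odd $K_t$ minor, both numbers are at least $t-1$ by an example of Edwards, Kang, Kim, Oum, and Seymour~\cite{EKKOS}. Kawarabayashi~\cite{Kawarabayashi} gave the first linear upper bound, $496t$. Kang and Oum~\cite{KO} obtained $6t-9$ for defective coloring and $10t-13$ for clustered coloring, and Liu and Wood~\cite{LW} lowered the latter to $8t-12$. To our knowledge, the best bound so far for either problem is the following.

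\begin{THM}[Steiner~\cite{Steiner}]\label{thm:steiner}
For $t\ge3$, every graph with no odd $K_t$ minor has a $(2t-2)$-coloring with clustering $\lceil (t-2)/2\rceil$.
\end{THM}

We remove the factor $2$ from the number of colors. For defective coloring we come within one color of the lower bound.

\begin{THM}\label{thm:defect}
For every integer $t\ge2$ there is an integer $d$ such that every graph with no odd $K_t$ minor has a $t$-coloring with defect $d$.
\end{THM}

Thus the defective chromatic number of this class is $t-1$ or $t$. Hickingbotham, Kang, Oum, Steiner, and Wood~\cite{HKOSW} made a conjecture for general excluded odd minors, which predicts $t-1$. We do not settle this last color.

For clustered coloring we come within three colors of the lower bound.

\begin{THM}\label{thm:cluster}
For every integer $t\ge2$ there is an integer $d$ such that every graph with no odd $K_t$ minor has a $(t+2)$-coloring with clustering $d$.
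\end{THM}

In both theorems $d$ is far larger than in Theorem~\ref{thm:steiner}, and we do not try to optimize it.

The two proofs follow the same plan. We first eliminate separations of order at most $t-2$ by precoloring, a technique used in~\cite{KM,KO,DEMP}. We then delete an induced bipartite subgraph with as many vertices as possible, which costs two colors. The main point is that what remains has no large clique minor and no $K_{t-2,n}$ subgraph for large $n$, so that known theorems apply to it. Indeed, we show that either configuration lies almost entirely in bipartite components once a bounded set of vertices is deleted, and this would allow us to enlarge the bipartite subgraph. Steiner's proof also uses maximal bipartite subgraphs, but it spends two colors on each of them.

Section~\ref{sec:survey} collects the earlier results that we need, and Section~\ref{sec:term} fixes terminology. Section~\ref{sec:structure} contains the structural results. We deduce Theorems~\ref{thm:defect} and~\ref{thm:cluster} in Section~\ref{sec:coloring} and close with two remarks in Section~\ref{sec:conclude}.

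\section{Earlier results on improper coloring and excluded minors}\label{sec:survey}
For ordinary minors both problems are solved. The class of graphs with no $K_t$ minor has defective chromatic number $t-1$ by Edwards et al.~\cite{EKKOS}, and clustered chromatic number $t-1$ by Dujmovi\'c, Esperet, Morin, and Wood~\cite{DEMP}. We use two related theorems in which an excluded subgraph determines the number of colors.

\begin{THM}[Ossona de Mendez, Oum, and Wood~{\cite[Section 2]{OOW}}]\label{thm:oow}
For all positive integers $s,n,\delta$ there is $d$ with the following property. Suppose that $G$ has no $K_{s,n}$ subgraph, and that a graph has average degree at most $\delta$ whenever it or its $1$-subdivision is a subgraph of $G$. Then $G$ has an $s$-coloring with defect $d$.
\end{THM}

Graphs with no $K_n$-subdivision have bounded average degree~\cite{BT,KS}. This gives the following form of the theorem.

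\begin{COR}\label{cor:oow}
For all $s,n$ there is $d$ such that every graph with no $K_{s,n}$ subgraph and no $K_n$-subdivision has an $s$-coloring with defect $d$.
\end{COR}

\begin{THM}[Liu and Wood~{\cite[Theorem 2]{LW}}]\label{thm:lw}
For all $s,n$ there is $d$ such that every graph with no $K_{s,n}$ subgraph and no $K_n$ minor has an $(s+2)$-coloring with clustering $d$.
\end{THM}

As in~\cite{KO}, our tools for handling parity come from Geelen, Gerards, Reed, Seymour, and Vetta~\cite{GGRSV}. A \emph{$T$-path} is a path whose ends are distinct vertices of $T$. A \emph{$K_m$-model} consists of $m$ disjoint connected vertex sets, its \emph{branch sets}, every two of which are joined by an edge.

\begin{THM}[{\cite[Lemma 11]{GGRSV}}]\label{thm:oddpaths}
Let $T\subseteq V(G)$ and $\ell\ge1$. Either $G$ has $\ell$ disjoint odd $T$-paths, or some set of at most $2\ell-2$ vertices meets every odd $T$-path.
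\end{THM}

\begin{THM}[{\cite[Theorem 13]{GGRSV}}, see also {\cite[Theorem 19]{LW}}]\label{thm:block}
For every $t$ there is $m\ge 8t+2$ with the following property. If $G$ has a $K_m$-model and no odd $K_t$ minor, then there is a set $X$ of fewer than $8t$ vertices such that $G-X$ has a bipartite block meeting every branch set disjoint from $X$.
\end{THM}

Kawarabayashi and Song~\cite{KSong} showed that a large $(496t+13)$-connected graph with no odd $K_t$ minor becomes bipartite after deleting at most $8t$ vertices. Our Theorem~\ref{thm:structure} can be seen as a local version of this, which needs connectivity only about $t$.

\section{Preliminaries}\label{sec:term}
For $R\subseteq V(G)$, let $N(R)$ be the set of vertices outside $R$ with a neighbor in $R$, and let $N[R]=R\cup N(R)$. A vertex set is \emph{connected} or \emph{bipartite} if the subgraph it induces is. We identify components with their vertex sets, and write $R+v$ for $R\cup\{v\}$.

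A $K_n$-subdivision has $n$ \emph{branch vertices}, joined by \emph{linking paths}. It yields a $K_n$-model if we add the interior of each linking path to one of its ends.

\subsection*{Coloring}
Let $Y\subseteq V(G)$ and $\phi:Y\to[k]$. A \emph{strict extension} of $\phi$ is a $k$-coloring of $G$ that agrees with $\phi$ on $Y$ and has no monochromatic edge between $Y$ and $V(G)\setminus Y$. The defect and the clustering of a strict extension are measured in $G-Y$.

\subsection*{Paths}
Disjoint paths are vertex-disjoint, and a path may consist of one vertex. A set $I$ is \emph{linked to} $T$ if there are $|I|$ disjoint paths from $I$ to $T$. Besides Menger's theorem we use two classical facts.
\begin{itemize}
\item (Gallai~\cite{Gallai}) If $G$ does not have $\ell$ disjoint $T$-paths, then some set of at most $2\ell-2$ vertices meets every $T$-path.
\item (Perfect~\cite{Perfect}) If $I$ and $I'$ are linked to $T$ and $|I|<|I'|$, then $I+v$ is linked to $T$ for some $v\in I'\setminus I$.
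\end{itemize}

\subsection*{Signed graphs}
In a \emph{signed graph} each edge is \emph{odd} or \emph{even}, and two vertices may be joined by one edge of each kind. The parity of a path is that of its number of odd edges. \emph{Re-signing} at a vertex changes the parity of all edges at that vertex. A \emph{minor} is obtained by deleting vertices and edges, re-signing, and contracting even edges. Loops and repeated edges are discarded.

We regard a graph as a signed graph with all edges odd. Having an odd $K_t$ minor then means having the all-odd $K_t$ as a minor in this sense (see~\cite[Appendix A]{KO}), and we use the term for all signed graphs. For $Y\subseteq V(G)$, let $G^Y$ be obtained from $G$ by joining every two vertices of $Y$ by both an odd and an even edge.

To \emph{contract a tree $F$ into} $r\in V(F)$, we re-sign at each vertex whose path to $r$ in $F$ is odd, and then contract all edges of $F$. An edge leaving $F$ thereby gets the parity of the path that starts at $r$, runs in $F$, and ends with that edge.

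A \emph{double model of order $k$} consists of $k$ disjoint trees and, for every two of them, two \emph{connecting paths} between them, subject to two conditions:
\begin{itemize}
\item the connecting paths are internally disjoint and have no internal vertex in the trees;
\item after the trees are contracted, the two connecting paths of each pair have different parities.
\end{itemize}
The second condition does not depend on the vertices into which the trees are contracted. A set $Y$ is \emph{doubled} if there is a double model of order $|Y|$ with one vertex of $Y$ in each tree.

\begin{OBS}\label{obs:double}
Let $G$ be a signed graph and $R\subseteq V(G)$.
\begin{enumerate}[\rm(i)]
\item If $N(R)$ is doubled in $G-R$, then $G[N[R]]^{N(R)}$ is a minor of $G$.
\item If $R$ is connected and has a neighbor in each tree of a double model of order $t-1$ in $G-R$, then $G$ has an odd $K_t$ minor.
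\end{enumerate}
\end{OBS}
\begin{proof}
For (i), contract each tree into its vertex of $N(R)$, and each connecting path to an edge. No vertex of $N[R]$ is re-signed. For (ii), contract the trees, the connecting paths, and a spanning tree of $R$. Then re-sign the $t-1$ vertices coming from the trees so that each has an odd edge to the vertex coming from $R$. Every two of them are still joined by an odd edge.
\end{proof}

\subsection*{Cores and pendants}
Let $G$ be a graph. A \emph{core} of $G$ is a component of the graph obtained by deleting the edges of all non-bipartite blocks. A \emph{pendant} of $G$ with \emph{entry} $e$ is a component $R$ of $G-e$ such that each vertex of $R$ is joined to $e$ by an odd path and by an even path in $G[R+e]$.

\begin{LEM}\label{lem:core}
Every core $U$ is an induced bipartite subgraph of $G$. Every component of $G-U$ with a neighbor in $U$ is a pendant whose entry is in $U$. In particular, if $u\in U$ and $v\notin U$ lie in the same component of $G$, then an odd path joins them.
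\end{LEM}
\begin{proof}
Each cycle lies in one block. Hence $U$ is induced and bipartite, and it has at most one vertex in each non-bipartite block.

Let $R$ be a component of $G-U$ with a neighbor $e\in U$. Each edge between $R$ and $U$ is in a non-bipartite block, so no cycle contains both such an edge and an edge of $U$. Thus $e$ is the only neighbor of $R$. Let $D$ be the block containing an edge from $e$ to $R$. Then $D-e$ is contained in $R$. Since $D$ is $2$-connected and not bipartite, Menger's theorem applied to an odd cycle shows that $e$ is joined to each other vertex of $D$ by paths of both parities in $D$. Finally, each vertex of $R$ has a path in $R$ to $D-e$.
\end{proof}

We call these components the \emph{pendants of $U$}.

\section{The structure of irreducible graphs with no odd clique minor}\label{sec:structure}
In this section and the next we fix $t\ge4$ and put
\[ s=t-2,\qquad M=s^2+s+1. \]

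Let $G$ be a graph with no odd $K_t$ minor, and let $Y\subseteq V(G)$ with $|Y|\le s$. Later $Y$ will be the set of precolored vertices. We make three definitions.
\begin{itemize}
\item The pair $(G,Y)$ is \emph{admissible} if $|Y|<s$, or if $|Y|=s$ and $G^Y$ has no odd $K_t$ minor.
\item A nonempty set $R\subsetneq V(G)\setminus Y$ is \emph{reducible} if $|N(R)|\le s$ and $(G[N[R]],N(R))$ is admissible.
\item The pair $(G,Y)$ is \emph{irreducible} if there is no reducible set.
\end{itemize}
A nonempty set $R\subsetneq V(G)\setminus Y$ is reducible if $|N(R)|<s$. By Observation~\ref{obs:double}(i), it is also reducible if $|N(R)|=s$ and $N(R)$ is doubled in $G-R$.

Theorems~\ref{thm:oddpaths} and~\ref{thm:block} produce bipartite cores after a few vertices are deleted. To turn these cores into bipartite components, we must cut off their pendants. The next two lemmas limit how pendants can be arranged.

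Let $X\supseteq Y$, and let $R$ be a pendant of $G-X$ with entry $e$. A \emph{type} of $R$ is a subset of $N(R)\cap X$ of size $\min\{s,|N(R)\cap X|\}$. Each vertex of a type is joined to $e$ by an odd path and by an even path with interiors in $R$.

\begin{LEM}\label{lem:pendant}
Let $(G,Y)$ be irreducible and $X\supseteq Y$. If $R$ is a pendant of $G-X$ with entry $e$ and type $W$, then $W+e$ is not doubled in $G-R$.
\end{LEM}
\begin{proof}
Suppose that it is doubled. If $|W|=s$, then Observation~\ref{obs:double}(ii) gives an odd $K_t$ minor. Otherwise $N(R)=W+e$ has at most $s$ vertices, and $R$ is reducible.
\end{proof}

\begin{LEM}\label{lem:arms}
Let $(G,Y)$ be irreducible, $X\supseteq Y$, and $W\subseteq X$. Let $J$ be a connected subgraph of $G-W$. Then there are no disjoint sets $A_1,\dots,A_M\subseteq V(G)\setminus W$ such that, for each $i$,
\begin{enumerate}[\rm(i)]
\item $A_i\cap V(J)$ is the vertex set of a path $P_i$ of $J$;
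\item $A_i\setminus V(J)$ contains a pendant $R_i$ of $G-X$ of type $W$ whose entry $e_i$ is on $P_i$;
\item every two vertices of $W$ are joined by an odd path and by an even path with interiors in $A_i$.
\end{enumerate}
\end{LEM}
\begin{proof}
Suppose that such sets exist. Shrink each $P_i$ to a vertex, and grow a connected subgraph of $J$ one vertex at a time. In this way we find a tree $F\subseteq J$ that contains exactly $2s+1$ of the paths, say $P_1,\dots,P_{2s+1}$, and is disjoint from the others.

We build a double model whose trees are $F$ and the single vertices of $W$. For each $y\in W$, use two of $R_2,\dots,R_{2s+1}$ to get connecting paths of both parities between $F$ and $y$. For each pair of vertices of $W$, use two of the $s(s-1)$ sets $A_i$ with $i>2s+1$. Then $W+e_1$ is doubled in $G-R_1$, contrary to Lemma~\ref{lem:pendant}.
\end{proof}

We can now prove our structure theorem.

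\begin{THM}\label{thm:structure}
There are integers $p$ and $n_0>2p$, depending only on $t$, such that the following hold for every irreducible pair $(G,Y)$.
\begin{enumerate}[\rm(a)]
\item Suppose that $G$ has a complete bipartite subgraph with sides $S$ and $T$, where $|S|=s$. Then there is $X\supseteq S\cup Y$ with $|X|\le p$ such that the union of the components of $G-X$ meeting $T$ has a proper $2$-coloring that is constant on $T\setminus X$.
\item Suppose that $G$ has a $K_n$-model with $n\ge n_0$. Then there is $X\supseteq Y$ with $|X|\le p$ such that the component of $G-X$ containing the branch sets disjoint from $X$ is bipartite.
\end{enumerate}
\end{THM}
\begin{proof}
The sets $X$ below have size bounded in terms of $t$ alone. We let $p$ be such a bound and take $n_0>2p$ with $n_0\ge m+s$, where $m$ is given by Theorem~\ref{thm:block}. We begin with (a).
\medskip

(1) \emph{$G-S$ does not have $\binom s2+1$ disjoint odd $T$-paths.}

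Otherwise $\binom s2$ of them extend to odd paths joining the pairs of vertices of $S$. The ends of the last one are joined by an odd path and are adjacent to all of $S$. This gives an odd $K_{s+2}$ minor and proves (1).
\medskip

By Theorem~\ref{thm:oddpaths}, there is $X_1\supseteq S\cup Y$ with $|X_1|\le s^2+s$ such that $G-X_1$ has no odd $T$-path. Let $U$ be the union of the cores of $G-X_1$ that meet $T$. By Lemma~\ref{lem:core}, these cores lie in distinct components of $G-X_1$. So their pendants are pairwise disjoint and disjoint from $U$. Let $E$ be the set of entries of these pendants. Fix one type for each pendant, different from $S$ whenever possible. Then a pendant $R$ of type $S$ satisfies $N(R)\cap X_1=S$.
\medskip

(2) \emph{$U$ does not have $2^{|X_1|}(s+1)M$ disjoint paths from $T$ to $E$.}

Suppose that it does. Then $(s+1)M$ of these paths, $P_1,P_2,\dots$, end at the entries $e_1,e_2,\dots$ of pendants $R_1,R_2,\dots$ of the same type $W$. Call the disjoint sets $A_i=V(P_i)\cup R_i$ \emph{arms}. The path $P_i$ starts at a vertex adjacent to all of $S$. Hence, for distinct $y\in W$ and $x\in S$, each arm contains the interior of a path from $y$ to $x$ of either parity.

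\smallskip\noindent\textbf{Case 1.} $W\ne S$.

Since $|W|\le|S|$, we can choose $x\in S\setminus W$. Moreover, all vertices $y\in W\setminus S$, with at most one exception, can be assigned distinct vertices $x_y\in S\setminus(W+x)$. For each such $y$, let $F_y$ be a path from $y$ to $x_y$ through an arm of its own, other than $A_1$. For every other $y\in W$, let $F_y$ be the single vertex $y$. Let $F$ consist of $P_1$ and the edge from its first vertex to $x$.

Among any two of these trees, one contains a vertex of $W$ and the other contains a vertex of $S$. So two unused arms provide connecting paths of both parities between them. Altogether we need at most $1+s+s(s+1)\le(s+1)M$ arms. Thus $W+e_1$ is doubled in $G-R_1$, contrary to Lemma~\ref{lem:pendant}.

\smallskip\noindent\textbf{Case 2.} $W=S$.

Suppose that a component of $G-S$ contains $M$ arms. Deleting their pendants from it leaves a connected graph $J$, because $e_i$ is the only neighbor of $R_i$ outside $S$. This contradicts Lemma~\ref{lem:arms}.

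So each component of $G-S$ contains fewer than $M$ arms, and more than $s$ components contain an arm. One of these components, say $R$, is disjoint from $Y$. We have $N(R)=S$, and the more than $sM$ arms outside $R$ show that $S$ is doubled in $G-R$. Hence $R$ is reducible, a contradiction. This proves (2).
\medskip

By (2) and Menger's theorem, a set $X_2$ of bounded size separates $T$ from $E$ in $U$. Let $X=X_1\cup X_2$. A component of $U-X_2$ meeting $T$ contains no entry, so it is a component of $G-X$. It is bipartite and has no odd $T$-path. This proves (a).

We turn to (b). Apply Theorem~\ref{thm:block} in $G-Y$ to $m$ branch sets disjoint from $Y$. We obtain $X_1\supseteq Y$ with $|X_1|<8t+s$ and a core $U$ of $G-X_1$ meeting at least two branch sets disjoint from $X_1$. In fact $U$ meets every branch set disjoint from $X_1$. Otherwise such a branch set would lie in a pendant of $U$, and the two branch sets just mentioned would both contain the entry of that pendant.

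Fix a type for each pendant of $U$, and let $E_W$ be the set of entries of the pendants of type $W$.
\medskip

(3) \emph{For each $W\subseteq X_1$, the graph $U$ does not have $M$ disjoint $E_W$-paths.}

Suppose that $P_1,\dots,P_M$ are such paths. Let $A_i$ consist of $V(P_i)$ and one pendant of type $W$ at each end of $P_i$. These sets contradict Lemma~\ref{lem:arms} with $J=U$. This proves (3).
\medskip

By Gallai's theorem, there is $X_2\subseteq V(U)$ of bounded size such that each component of $U-X_2$ contains at most one vertex of each $E_W$. The branch sets disjoint from $X_1\cup X_2$ lie in one component $\Gamma$ of $G-(X_1\cup X_2)$. Each pendant has only one neighbor in $U$, so $\Gamma\cap V(U)$ is a component of $U-X_2$. Hence the set $X_3$ of entries in $\Gamma$ has size at most $2^{|X_1|}$.

Let $X=X_1\cup X_2\cup X_3$. The component of $G-X$ containing the branch sets disjoint from $X$ meets $U$ and contains no entry. It is therefore contained in $U$, and so it is bipartite.
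\end{proof}

For Theorem~\ref{thm:defect} we will have to keep one prescribed vertex $z$ in the bipartite part. The next lemma allows this. The rerouting argument in its Case~2 is of the kind used in~\cite[Lemma 4.1]{KO}.

\begin{LEM}\label{lem:z}
There is $n_1\ge n_0$, depending only on $t$, with the following property. Let $(G,Y)$ be admissible with $|Y|=s$, and suppose that $|N(R)|>s$ for every nonempty $R\subsetneq V(G)\setminus Y$. Let $z\in V(G)\setminus Y$, and let $H\subseteq G-z$ be a copy of $K_{s,n}$ or a $K_n$-subdivision, where $n\ge n_1$. Then there are a set $X\supseteq Y+z$ and a union $\Gamma$ of components of $G-X$ such that $\Gamma+z$ is bipartite and $\Gamma$ contains more than $|X|$ vertices of $H$.
\end{LEM}
\begin{proof}
Let $h=p+s+2$, $L=s+2h$, and $n_1=\max\{n_0,\,2(p+1+L)+1\}$. The pair $(G,Y)$ is irreducible. Apply Theorem~\ref{thm:structure} to $H$, and add $z$ to the resulting set to get a set $X_1$ with $|X_1|\le p+1$.

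If $H$ is a copy of $K_{s,n}$ with sides $S$ and $T$, where $|S|=s$, let $T_1=T\setminus X_1$ and $T^*=S\cup T_1$. If $H$ is a subdivision, let $T_1=T^*$ be the set of branch vertices whose branch sets avoid $X_1$, and let $H_1$ be the union of the linking paths between them. In both cases $|T_1|\ge n-p-1$. Let $\Gamma_1$ be the union of the components of $G-X_1$ meeting $T_1$, and fix a proper $2$-coloring of it. In the first case we take this coloring constant on $T_1$. In the second case $H_1$ lies in $\Gamma_1$.

Let $N_1$ and $N_2$ be the sets of neighbors of $z$ in $\Gamma_1$ with colors $1$ and $2$. Suppose that a set $X_2$ of fewer than $L$ vertices separates $T_1$ from $N_1$, or from $N_2$, in $G[\Gamma_1]$. Then $X=X_1\cup X_2$ and the union $\Gamma$ of the components of $G-X$ meeting $T_1$ are as required. So we may assume that each of $N_1$ and $N_2$ has a subset of size $L$ linked to $T^*$ in $G-z$. We will find an odd $K_t$ minor in $G^Y$, which is a contradiction.
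\medskip

(1) \emph{$Y$ is linked to $T^*$ in $G-z$.}

Otherwise a set $Q$ with $|Q|<s$ separates $Y$ from $T^*$ in $G-z$. Let $R$ be a component of $G-(Q+z)$ meeting $T_1$. Then $R$ avoids $Y+z$ and $|N(R)|\le s$, contrary to the hypothesis. This proves (1).
\medskip

By (1) and Perfect's theorem, $G-z$ has a family $\mathcal P$ of $L$ disjoint paths to $T^*$ that start at the vertices of $Y$, at $h$ vertices of $N_1$, and at $h$ vertices of $N_2$. We take each path to meet $T^*$ only in its last vertex. If $H$ is a subdivision, we also choose $\mathcal P$ with as few edges outside $H_1$ as possible.

Let $P_y$ be the path starting at $y\in Y$. Call a path of $\mathcal P$ \emph{good} if it avoids $X_1$. Good paths lie in $\Gamma_1$ and end in $T_1$. At least $s+1$ good paths start in each of $N_1$ and $N_2$.

For each $y\in Y$ we now define a tree $F_y$ containing $y$, a vertex $x_y$ of $F_y$, and a path $Q(y,P)$ from $x_y$ to each good path $P$.

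\smallskip\noindent\textbf{Case 1.} $H$ is a copy of $K_{s,n}$.

If $P_y$ ends in $S$, let $x_y$ be its end and let $F_y=P_y$. For the other $y\in Y$, choose distinct vertices $x_y\in S$ lying on none of the paths that start in $Y$, and let $F_y$ consist of $P_y$ and the edge from its end to $x_y$. Let $Q(y,P)$ be the edge from $x_y$ to the end of $P$.

\smallskip\noindent\textbf{Case 2.} $H$ is a subdivision.

Choose distinct vertices $x_y\in T_1$ lying on no path of $\mathcal P$. Let $P\in\mathcal P$ have last vertex $v$. Follow the linking path from $x_y$ to $v$ up to the first vertex $w$ that lies on a path $P'\in\mathcal P$, and call this segment $Q(y,P)$.

We claim that $P'=P$. This is clear if $w=v$. Otherwise we could replace the part of $P'$ after $w$ by $Q(y,P)$. By the choice of $\mathcal P$, that part of $P'$ therefore lies in $H_1$. So it follows the linking path from $w$ to $v$, and $P'=P$ as claimed. Let $F_y=P_y\cup Q(y,P_y)$.
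\smallskip

In both cases the trees $F_y$ and the good paths are pairwise disjoint. For good $P$, the paths $Q(y,P)$ are internally disjoint from one another and from these trees and good paths. The route from $z$ to $x_y$ along $P$ and $Q(y,P)$ has one parity when $P$ starts in $N_1$ and the other when $P$ starts in $N_2$. In Case~1 this holds because $T_1$ is monochromatic. In Case~2 it holds because $P\cup Q(y,P)$ lies in $\Gamma_1$.

Hence the trees $F_y$ and the single vertex $z$ are the trees of a double model of order $s+1$ in $G^Y$. The added edges connect the trees $F_y$ to one another, and two good paths for each $y$ connect $F_y$ to $z$. Take an unused good path $P$, together with the interiors of the paths $Q(y,P)$ for $y\in Y$. This set is connected, avoids the model, and has a neighbor in each tree. By Observation~\ref{obs:double}(ii), $G^Y$ has an odd $K_t$ minor.
\end{proof}

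\section{Proofs of Theorems~\ref{thm:defect} and~\ref{thm:cluster}}\label{sec:coloring}
For $t\le3$ both theorems hold because the graphs in question are edgeless or bipartite. So we keep $t\ge4$ and $s=t-2$.

We first add precolored vertices to Corollary~\ref{cor:oow} and Theorem~\ref{thm:lw}. To do so, we attach many copies of the given graph to the lower bound example of~\cite{EKKOS}.

\begin{LEM}\label{lem:precolor}
For every $n\ge2$ there is $d$ such that the following hold for every graph $H$ with no $K_{s,n}$ subgraph and every $Y\subseteq V(H)$ with $|Y|\le s$.
\begin{enumerate}[\rm(i)]
\item If $H-Y$ has no $K_n$-subdivision and no vertex outside $Y$ has $s$ neighbors in $Y$, then every $\phi:Y\to[s]$ has a strict extension with defect $d$.
\item If $H-Y$ has no $K_n$ minor, then every $\phi:Y\to[s+2]$ has a strict extension with clustering $d$.
\end{enumerate}
\end{LEM}
\begin{proof}
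Rename the colors so that $\phi(Y)\subseteq[s]$. Delete the edges inside $Y$, identify vertices of $Y$ of equal color, and add isolated vertices to $Y$, so that $Y=\{y_1,\dots,y_s\}$ and $\phi(y_i)=i$. This does not change $H-Y$, and no vertex gains neighbors in $Y$. By the pigeonhole principle, the new graph has no $K_{s,s^sn+s}$ subgraph. After increasing $n$, we may thus assume that $Y$ and $\phi$ have this form.
\medskip

(1) \emph{Both statements hold if no vertex is adjacent to all of $Y$.}

Take a rooted tree with $s$ levels in which every vertex above the last level has $D$ children. Let $J$ be obtained by joining each vertex to all its ancestors. For each path $h_1\cdots h_s$ from the root to the last level, attach $D$ copies of $H$ to $J$ by identifying $y_i$ with $h_i$ for all $i$. Call the resulting graph $H^*$.

The graph $J$ has no $K_{s+1}$ minor, and the copies are glued to it along cliques of size $s$. Hence $H^*$ has no $K_{n+s}$-subdivision in case (i), and no $K_{n+s}$ minor in case (ii).

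Moreover, no set $S$ of $s$ vertices has $n+s^2$ common neighbors in $H^*$. If $S$ meets a copy of $H-Y$, then $n$ of these neighbors would lie in that copy, giving a $K_{s,n}$ in $H$. If $S\subseteq V(J)$, then each common neighbor lies in $J$. It has fewer than $s$ ancestors, so it is an ancestor of a vertex of $S$, and there are fewer than $s^2$ such vertices.

By Corollary~\ref{cor:oow} or Theorem~\ref{thm:lw}, $H^*$ has an $s$-coloring with defect $d$ or an $(s+2)$-coloring with clustering $d$, respectively. Here $d$ does not depend on $D$, so we may take $D=sd+1$. Each vertex has at most $d$ neighbors of its own color. Descending from the root, we can therefore choose a path $h_1\cdots h_s$ whose vertices have distinct colors. Among the $D$ copies of $H$ attached to it, one has no monochromatic edge at $h_1,\dots,h_s$. After a permutation of the colors, this copy carries the required extension. This proves (1), and with it (i).
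\medskip

To finish (ii), let $Z$ be the set of vertices adjacent to all of $Y$, so that $|Z|<n$. Build a graph $H'$ from $Y$ and a path $P$ whose vertices are adjacent to $y_1,\dots,y_{s-1}$. For each $u\in V(P)$, add a copy $H_u$ of $H-(Y\cup Z)$ and join it to $Y$ as in $H$. Also join $u$ to the copies of the vertices that have a neighbor in $Z$.

No vertex of $H'$ is adjacent to all of $Y$, and $H'-Y$ has no $K_{n+1}$ minor. Suppose that a set $S$ of $s$ vertices has $n^2+s+3$ common neighbors in $H'$. Then $S\neq Y$, so $S$ meets $V(H_u)+u$ for some $u$. Hence $n^2$ of the common neighbors lie in $H_u$, and $S\subseteq Y\cup V(H_u)\cup\{u\}$. If $u\in S$, then the originals of some $n$ of these neighbors are adjacent to one vertex of $Z$, which can replace $u$. In either case $H$ contains $K_{s,n}$, a contradiction.

So (1) gives a strict extension to $H'$ whose clustering $d'$ does not depend on the length of $P$. Let $P$ have $d'+1$ vertices. Then $P$ is not monochromatic and avoids the colors $1,\dots,s-1$. Thus some $u\in V(P)$ has a color outside $[s]$. Give this color to all of $Z$, and color $H-(Y\cup Z)$ as $H_u$ is colored. This is a strict extension of $\phi$ with clustering $d'+n$.
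\end{proof}

We prove the clustered theorem first, as its proof is the shorter one.

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Let $d\ge1$ be given by Lemma~\ref{lem:precolor} for $n=n_0$. The theorem is the case $Y=\emptyset$ of the following statement.

\medskip\noindent\textbf{Claim.} \emph{If $G$ has no odd $K_t$ minor and $|Y|\le s$, then every $\phi:Y\to[s+4]$ has a strict extension with clustering $d$.}
\medskip

Take a counterexample with $|V(G)\setminus Y|$ minimum.
\medskip

(1) \emph{$(G,Y)$ is irreducible.}

Suppose that $R$ is reducible. By minimality, $\phi$ has a strict extension to $G-R$ with clustering $d$. Again by minimality, the resulting coloring of $N(R)$ has a strict extension to $G[N[R]]$ with clustering $d$. No edge leaving $R$ is monochromatic, so together these give the required extension. This proves (1).
\medskip

Let $B$ be a largest bipartite subset of $V(G)\setminus Y$.
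\medskip

(2) \emph{$G-B$ has no $K_{s,n_0}$ subgraph and no $K_{n_0}$ minor.}

Otherwise Theorem~\ref{thm:structure} gives a set $X\supseteq Y$ with $|X|\le p$ and a bipartite union $\Gamma$ of components of $G-X$ that contains at least $n_0-p>p$ vertices outside $B$. Then $(B\setminus X)\cup\Gamma$ is bipartite, disjoint from $Y$, and larger than $B$. This proves (2).
\medskip

Rename the colors so that $\phi(Y)\subseteq[s+2]$. By (2) and Lemma~\ref{lem:precolor}(ii), $\phi$ has a strict extension to $G-B$ with colors in $[s+2]$ and clustering $d$. Color $G[B]$ properly with $s+3$ and $s+4$. This contradicts the choice of $(G,Y,\phi)$.
\end{proof}

In the defective case only $s$ colors are available for $G-B$. A vertex adjacent to $s$ precolored vertices may therefore have to be placed in $B$. Admissibility lets us reduce to the situation in which there is at most one such vertex.

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
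Let $d$ be given by Lemma~\ref{lem:precolor} for $n=n_1$. The theorem is the case $Y=\emptyset$ of the following statement.

\medskip\noindent\textbf{Claim.} \emph{If $(G,Y)$ is admissible, then every $\phi:Y\to[s+2]$ has a strict extension with defect $d$.}
\medskip

Take a counterexample with $|V(G)\setminus Y|$ minimum and, subject to this, with $|Y|$ minimum. We may assume that $\phi(Y)\subseteq[s]$.
\medskip

(1) \emph{$(G,Y)$ is irreducible.}

If $R$ is reducible, then both $(G-R,Y)$ and $(G[N[R]],N(R))$ are admissible. We color them in turn, as in the previous proof. This proves (1).
\medskip

(2) \emph{If $|Y|=s$, then $\phi$ is injective and $|N(R)|>s$ for every nonempty $R\subsetneq V(G)\setminus Y$.}

Suppose that two vertices of $Y$ have the same color. The graph obtained from $G$ by identifying them is a minor of $G^Y$, since we can contract the even edge between them. It gives a counterexample with a smaller precolored set. So $\phi$ is injective. Similarly, each vertex of $Y$ has a neighbor outside $Y$, as otherwise we could delete it.

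Now suppose that $|N(R)|\le s$. Then $|N(R)|=s$ by (1). If $N(R)$ is linked to $Y$ in $G-R$, then the $s$ paths and the added edges show that $N(R)$ is doubled in $G^Y-R$. By Observation~\ref{obs:double}(i), $G[N[R]]^{N(R)}$ is then a minor of $G^Y$. So $R$ is reducible, contrary to (1).

Hence a set $Q$ with $|Q|<s$ separates $N(R)$ from $Y$ in $G-R$. Let $R'$ be the union of the components of $G-Q$ meeting $R$. Then $R'$ is disjoint from $Y$ and $|N(R')|<s$. By (1) we have $R'=V(G)\setminus Y$. But then $N(R')=Y$ has size $s$, a contradiction. This proves (2).
\medskip

Let $Z$ be the set of vertices outside $Y$ with $s$ neighbors in $Y$.
\medskip

(3) \emph{$|Z|\le1$.}

Suppose that $z$ and $z'$ are distinct vertices of $Z$. Then $|Y|=s$, and $G-Y$ is connected by (2). There is no odd $Z$-path in $G-Y$, because its ends together with $Y$ would give an odd $K_t$ minor in $G^Y$. By Lemma~\ref{lem:core}, the core $U$ of $G-Y$ containing $z$ also contains $z'$.

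Color $U$ properly black and white, with $z$ black. For $u\in V(U)$, let $R_u$ be the union of the pendants of $U$ with entry $u$. Let $G_u=G[Y\cup R_u\cup\{u\}]$, and let $P_u$ be a path in $U$ from $u$ to $z$. Since $|V(U)|\ge2$, each $G_u$ has fewer vertices outside $Y$ than $G$ has. We color each $G_u$ separately.

Suppose that $u$ is black, so that $P_u$ is even. Let $G_u'$ be obtained from $G_u$ by joining $u$ to all of $Y$. Contracting $P_u$ into $u$ shows that $(G_u')^Y$ is a minor of $G^Y$, so $(G_u',Y)$ is admissible. By minimality, $\phi$ has a strict extension to $G_u'$ with defect $d$. The color of $u$ is not in $\phi(Y)=[s]$. After exchanging $s+1$ and $s+2$ if necessary, it is $s+1$.

Suppose that $u$ is white, so that $P_u$ is odd. Then $u\notin Z$, so some $y\in Y$ is not adjacent to $u$. Let $G_u'$ be obtained from $G_u$ by identifying $u$ with $y$. The path formed by $P_u$ and the edge $zy$ is even, and contracting it into $y$ shows that $(G_u',Y)$ is admissible. By minimality, $\phi$ has a strict extension to $G_u'$ with defect $d$. Use it on $G_u$, giving $u$ the color $\phi(y)$. As $\phi$ is injective, no neighbor of $u$ in $G_u$ has this color.

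Now the black vertices have color $s+1$ and the white vertices have colors in $[s]$. So no edge of $U$ is monochromatic. Every other edge of $G$ lies in some $G_u$. The colorings therefore combine to a strict extension of $\phi$ with defect $d$, a contradiction. This proves (3).
\medskip

Let $B$ be a largest bipartite set with $Z\subseteq B\subseteq V(G)\setminus Y$.
\medskip

(4) \emph{$G-B$ has no $K_{s,n_1}$ subgraph and no $K_{n_1}$-subdivision.}

Suppose otherwise. If $Z=\emptyset$, apply Theorem~\ref{thm:structure}. If $Z=\{z\}$, apply Lemma~\ref{lem:z}, whose hypotheses hold by (2). We obtain a set $X\supseteq Y\cup Z$ and a union $\Gamma$ of components of $G-X$ such that $\Gamma\cup Z$ is bipartite and $\Gamma$ contains more than $|X|$ vertices outside $B$.

Let $B'=(B\setminus X)\cup\Gamma\cup Z$. The graph $G[B']$ is the union of the bipartite graphs $G[\Gamma\cup Z]$ and $G[B'\setminus\Gamma]$, which share at most one vertex. So $B'$ is bipartite and larger than $B$. This proves (4).
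\medskip

Since $Z\subseteq B$, Lemma~\ref{lem:precolor}(i) gives a strict extension of $\phi$ to $G-B$ with colors in $[s]$ and defect $d$. Color $G[B]$ properly with $s+1$ and $s+2$. This contradicts the choice of $(G,Y,\phi)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
\subsection{Bounded treewidth}
Liu and Wood~\cite[Theorem 4]{LW} proved that graphs of bounded treewidth with no $K_{s,n}$ subgraph have $(s+1)$-colorings with bounded clustering. If $H$ has treewidth at most $w$, then the graphs built in the proof of Lemma~\ref{lem:precolor}(ii) have treewidth at most $w+s+1$, and that proof needs only one color outside $[s]$. Moreover, the proof of Theorem~\ref{thm:cluster} passes only to subgraphs. So one color can be saved.

\begin{COR}
For all $t\ge2$ and $w$ there is $d$ such that every graph of treewidth at most $w$ with no odd $K_t$ minor has a $(t+1)$-coloring with clustering $d$.
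\end{COR}

\subsection{The remaining gap}
The natural goal is $t-1$ colors in both theorems. We have been able neither to prove this nor to refute it. The numbers of colors in Corollary~\ref{cor:oow} and Theorem~\ref{thm:lw} are best possible~\cite{OOW,LW}, and our proofs spend two further colors on $B$ alone. To reach $t-1$ along these lines, one would have to let $B$ and $G-B$ share colors, or to use more about $G-B$ than the two excluded configurations.

\end{document}
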